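# Self-Consistent Stationary Vacuum Bubble around a Rotating Black Hole

Claude

*Autonomous unpublished manuscript*

## Abstract

We study thin-wall false vacuum decay seeded by a Kerr–de Sitter black hole (BH). Earlier estimates prescribed the geometry on both sides of the bubble wall, and suggested that the spin suppresses the decay. We solve for both geometries and the wall together. For small angular momentum $J$, we prove the existence of stationary bubbles which satisfy the Einstein equations and all the junction conditions for a pure-tension wall. The proof covers every mass and tension that admit a static bubble, except for a null set in which the wall is very close to the horizon. We obtain the $J^2$ term of the decay exponent in closed form, with full backreaction. At fixed horizon area of the seed, the spin always suppresses the decay. At fixed mass, the sign of the effect changes with the mass for every tension. In particular, the spin promotes the decay whenever the wall lies inside the photon sphere.

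## 1 Introduction

A metastable vacuum decays by nucleating bubbles of the true vacuum [1,2], and a BH can serve as a seed for a bubble [3]. For a spherical seed the thin-wall problem is well understood [4,5]. Above a threshold mass, the most probable spherical transition is described by a static bubble, and its exponent is the decrease of the BH entropy.

Much less is known for a rotating seed, because Birkhoff's theorem no longer supplies the geometry. Oshita, Ueda and Yamaguchi [6] kept the mass and spin unchanged and allowed an ellipsoidal wall with anisotropic pressure. They found that the spin suppresses the decay. In the three-dimensional BTZ spacetime, Saito and Yoo found the opposite [7].

The closest work to ours is Ref. [8], where Saito and Yoo treated a stationary pure-tension wall in four dimensions. They placed a Kerr–de Sitter geometry outside the wall and a Kerr geometry inside. This choice violates the 2nd junction conditions, and they estimated the resulting error with the Brown–York energy. For two of the three masses they considered, the error was large enough to leave the sign of the spin effect undecided. On the basis of an argument which they described as speculative, they favored suppression. They left open both a consistent construction and the reason for the disagreement with the BTZ case.

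In this paper, we give a consistent construction for slow rotation and determine the spin effect from it. Suppression is confirmed for the three masses of Ref. [8], but it does not hold in general.

Several of our tools are borrowed. The second-order expansion is that of Hartle [10], which has been applied to other thin shells, for example in Ref. [11]. The implicit function theorem and the treatment of the axis by higher-dimensional Laplacians are familiar from rotating stars [12]. The use of Cauchy–Riemann equations for the constraints follows Wiseman [13].

Sec. 2 states the setting, and Sec. 3 describes the static bubbles. We construct the rotating bubbles in Sec. 4 and compute their action in Sec. 5. The sign of the spin effect is determined in Sec. 6 and discussed in Sec. 7. We set $G=c=\hbar=1$.

## 2 Summary of the setting and the procedure

We use the model of Ref. [8]. The true vacuum ($-$ side) has $\Lambda_-=0$, and the false vacuum ($+$ side) has $\Lambda_+=3/l^2$. The wall has $S_{ab}=-\sigma h_{ab}$. With $\mu:=4\pi\sigma$ and $[A]:=A_+-A_-$, the junction conditions [9] are

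$$[h_{ab}]=0,\qquad [K_{ab}]=-\mu h_{ab}. \tag{2.1}$$

Together with the Gauss equation, they give the wall equation [8]

$$K_\mp=\frac32\left(\frac1{\mu l^2}\pm\mu\right). \tag{2.2}$$

A stationary bubble extends from a BH horizon of area $A_-$ to a cosmological horizon of area $A_c$. Its Euclidean action is $-(A_-+A_c)/4$ (Ref. [5] and Appendix A of Ref. [8]). We define the seed as the Kerr–de Sitter spacetime with the same $J$ and $A_c$. This is the usual identification when the exterior is undistorted. If $A_+$ is the BH area of the seed, then

$$\Gamma\propto e^{-\mathcal B},\qquad \mathcal B=\tfrac14(A_+-A_-). \tag{2.3}$$

The seed has Boyer–Lindquist parameters $M_+$ and $a_+$. Its energy and angular momentum are $E=M_+/\Xi^2$ and $J=Ea_+$, where $\Xi=1+a_+^2/l^2$. If either of its horizons has area $4\pi r^2$, then

$$4E^2=r^2\left(1-\frac{r^2}{l^2}\right)^2+\frac{4J^2}{r^2}\left(1-\frac{r^2}{l^2}\right).$$

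To order $J^2$, this is

$$1-\frac{2E}{r}-\frac{r^2}{l^2}+\frac{2J^2}{r^4}=0. \tag{2.4}$$

Our procedure has three steps.

1. We show that the static bubble has no static zero mode with the relevant symmetry.
2. We continue it to $J\neq0$ as a solution of the full nonlinear equations.
3. We compute the $J^2$ term of $\mathcal B$ on this family and determine its sign.

## 3 Bubble configuration without rotation

On each side the metric is $-f\,dt^2+dr^2/f+r^2d\Omega^2$, up to a rescaling of $t$, with $f=1-2M/r-\Lambda r^2/3$. As in Refs. [5,8], $r$ increases through the wall at $r=R$. We write $r_-=2M_-$, and $r_+$ for the BH horizon radius of the seed. Define

$$\alpha:=\sqrt f,\qquad q:=\frac{1-3M/r}{\alpha}.$$

These functions satisfy

$$r\alpha'=\alpha-q,\qquad r\alpha q'=1-2q\alpha+q^2>0. \tag{3.1}$$

Put $x:=\alpha_-(R)$ and $y:=\alpha_+(R)$. The junction conditions become

$$x-y=\mu R,\qquad \alpha_-'(R)-\alpha_+'(R)=\mu. \tag{3.2}$$

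By Eq. (3.1), $q$ is continuous at the wall. Unless stated otherwise, $q$ will denote its value there. On either side of the wall,

$$\frac{3M}{R}=1-q\alpha,\qquad \Lambda R^2=1+2q\alpha-3\alpha^2. \tag{3.3}$$

Since $\Lambda_-=0$, we obtain

$$q=\frac{3x^2-1}{2x},\qquad \frac{R^2}{l^2}=(x-y)\left(y+\frac1{3x}\right),\qquad M_+-M_-=\frac{\mu R^2q}{3}. \tag{3.4}$$

Up to scale, the static bubbles with $M_->0$ therefore form the triangle $0<y<x<1$. A fixed tension, $0<\mu l<\sqrt3$, corresponds to the curve

$$(1+\mu^2l^2)\,y=x-\frac{\mu^2l^2}{3x},\qquad \frac{\mu l}{\sqrt3}<x<1. \tag{3.5}$$

There is no spherical zero mode. Indeed, varying Eq. (3.2) at fixed $\mu$ and $l$ with $\delta M_+=0$ gives first $\delta M_-=0$, and then $(\alpha_-''-\alpha_+'')\,\delta R=0$. By Eq. (3.1), $R^2(\alpha_-''-\alpha_+'')=(1+q^2)(1/y-1/x)>0$, so $\delta R=0$.

It follows that $M_+$ is monotonic along the curve (3.5). It runs from $M_C=16\mu^3l^4/[27(1+\mu^2l^2)^2]$ at $x=1$ to the Nariai mass $M_N=l/\sqrt{27}$ at $y=0$.

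The conditions $q\le0$, $R\le3M_+$ and $M_-\ge M_+$ are equivalent. They hold exactly when

$$\mu l<1\quad\text{and}\quad M_+\ge M_P:=\frac{2\mu l}{1+\mu^2l^2}M_N. \tag{3.6}$$

For nonspherical modes we prove the following in Appendix A.

**Lemma 1.** *There is a closed subset $\mathcal Z$ of the triangle, of measure zero, outside which every static even-parity perturbation with $\ell\ge2$ that is regular on both horizons is pure gauge. The set $\mathcal Z$ is contained in the region $q<-\sqrt{3/2}$, that is, $R<3(\sqrt3-1)M_-\simeq2.2M_-$.*

## 4 Determining the geometry on both sides of the wall

### 4.1 Field equations

We use one metric for both sides,

$$ds^2=-N^2dt^2+X^2(d\phi-\omega\,dt)^2+e^{2\gamma}(d\chi^2+d\theta^2), \tag{4.1}$$

on the rectangle $0\le\chi\le\chi_c$, $0\le\theta\le\pi$. The edges $\chi=0,\chi_c$ are the horizons, and the wall is a curve $\chi=\chi_w(\theta)$. We impose symmetry under $\theta\to\pi-\theta$. The static bubble has this form with $d\chi=dr/(r\alpha)$.

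Let $W:=NX$, and let $\nabla$ and $\Delta$ be the flat operators in $(\chi,\theta)$. Four of the Einstein equations are

$$\Delta W=-2\Lambda e^{2\gamma}W, \tag{4.2}$$

$$\nabla\cdot(W\nabla\ln X)=-\Lambda e^{2\gamma}W-\frac{X^3}{2N}|\nabla\omega|^2, \tag{4.3}$$

$$\Delta\gamma=\nabla\ln N\cdot\nabla\ln X+\frac{X^2}{4N^2}|\nabla\omega|^2+\Sigma, \tag{4.4}$$

$$\nabla\cdot(X^3N^{-1}\nabla\omega)=0, \tag{4.5}$$

with $\Sigma=0$. We temporarily allow $\Sigma=c_1\Sigma_1+c_2\Sigma_2$, with unknown constants $c_i$. Here $\Sigma_1$ and $\Sigma_2$ are fixed, narrow bump functions of $\chi/\chi_c$, one close to each horizon.

Let $\partial_n$ be the flat normal derivative at the wall. The conditions (2.1) are equivalent to the continuity of $N,X,\gamma,\omega$ and

$$[\partial_n\ln N]=[\partial_n\ln X]=[\partial_n\gamma]=-\mu e^\gamma,\qquad[\partial_n\omega]=0. \tag{4.6}$$

The position of the wall is governed by Eq. (2.2), in which $K=e^{-\gamma}\{\kappa_0+\partial_n(\gamma+\ln W)\}$ and $\kappa_0$ is the flat curvature of the curve.

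Write $\mathcal E_{\mu\nu}:=G_{\mu\nu}+\Lambda g_{\mu\nu}$. The two remaining Einstein equations are $P=Q=0$, where $P:=W\mathcal E_{\chi\chi}=-W\mathcal E_{\theta\theta}$ and $Q:=W\mathcal E_{\chi\theta}$. Explicitly,

$$\begin{aligned}
2P&=2(\gamma_\chi W_\chi-\gamma_\theta W_\theta)-X(N_{\chi\chi}-N_{\theta\theta})-N(X_{\chi\chi}-X_{\theta\theta})+\frac{X^3}{2N}(\omega_\chi^2-\omega_\theta^2),\\
Q&=\gamma_\chi W_\theta+\gamma_\theta W_\chi-XN_{\chi\theta}-NX_{\chi\theta}+\frac{X^3}{2N}\omega_\chi\omega_\theta.
\end{aligned}\tag{4.7}$$

### 4.2 An elliptic problem of index zero

Put $\tau=\pi\chi/\chi_c$ and

$$W=e^\psi\sin\tau\sin\theta,\qquad X=e^u\sin\theta,\qquad \omega=\Omega\,\omega_0(\tau)+w\sin^2\tau.$$

Here $\omega_0$ is a fixed smooth function, equal to 1 near $\tau=0$ and to 0 near $\tau=\pi$. Thus $\Omega$ is the relative angular velocity of the horizons. We move the wall to its static position by the change of coordinate $\tau=\tau'+\eta(\tau')(\tau_w(\theta)-\tau_{w0})$, where $\eta$ is a cutoff supported near the wall and equal to 1 on it.

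The unknown functions are $\tau_w,\psi,u,\gamma,w$. We require them to be continuous, even across the edges, and of Hölder class $C^{2,1/2}$ on each side up to the wall. The unknown constants are $\chi_c,c_1,c_2$. We add three conditions:

- $\psi$ takes its static value at $\tau=\theta=0$, which normalizes $t$;
- $u=\gamma$ at the same corner;
- the horizon $\tau=\pi$ has the prescribed area $A_c$.

Divide Eqs. (4.2), (4.3) and (4.5) by $W$, $W$ and $X^3N^{-1}\sin^2\tau$, respectively. The singular factors $\cot\tau$ and $\cot\theta$ then multiply only derivatives which vanish on the corresponding edge. Hence Eqs. (2.2) and (4.2)–(4.6), with the three conditions, form an equation $\mathcal F=0$ for a real-analytic map between Banach spaces, with parameters $(\Omega,A_c)$. The bulk and wall equations take values in $C^{0,1/2}$, and the jump conditions in $C^{1,1/2}$.

Consider the derivative $D\mathcal F$ at the static bubble. Up to compact operators, it is triangular in the order $(\tau_w,\psi,u,\gamma,w)$. Its diagonal entries are multiples of the Laplacians on

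$$S^2,\qquad S^3\times S^3,\qquad S^2\times S^2,\qquad S^1\times S^1,\qquad S^4\times S^4,$$

acting on functions of the polar angles. The last four come with a prescribed jump of the normal derivative at the wall. For example, Eq. (4.3) contains

$$\Delta u+\nabla\ln(\sin\tau\sin\theta)\cdot\nabla u+\cot\theta\,\psi_\theta,$$

which is the Laplacian of $u$ on $S^2\times S^2$ plus an off-diagonal term. Even functions of class $C^{2,1/2}$ lift to invariant functions of the same class on these manifolds.

We use the Schauder theory of transmission problems [14]. On a closed manifold divided by a smooth hypersurface, the map $v\mapsto((\Delta-1)v,[\partial_nv])$ is an isomorphism from continuous, piecewise $C^{2,1/2}$ functions onto (piecewise $C^{0,1/2}$) $\times\,C^{1,1/2}$. This isomorphism preserves the symmetries, so each diagonal entry has index zero. We have also added equally many constants and conditions. Therefore $D\mathcal F$ is Fredholm of index zero.

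Applying elliptic regularity in the same order shows that solutions of $\mathcal F=0$, and of its linearization, are smooth on each side up to the wall.

### 4.3 The remaining Einstein equations

**Lemma 2.** *Every solution of $\mathcal F=0$ near the static bubble has $c_1=c_2=0$ and $P=Q=0$. The same holds for the linearized problem.*

*Proof.* By Eqs. (4.2)–(4.5), the components of $\mathcal E^\mu{}_\nu$ along the Killing directions are $e^{-2\gamma}\Sigma$ times the identity. The Bianchi identity then gives

$$P_\chi+Q_\theta=\Sigma W_\chi,\qquad Q_\chi-P_\theta=\Sigma W_\theta. \tag{4.8}$$

At the wall, the Gauss equation with Eqs. (2.1) and (2.2) gives $2[G_{nn}]=\frac23[K^2]=-6/l^2$, so $[\mathcal E_{nn}]=0$. The Codazzi equation gives $[\mathcal E_{na}]=0$. Thus $P$ and $Q$ are continuous across the wall.

By Eq. (4.7), $P$ is odd and $Q$ is even across each edge. Moreover,

$$Q=NX_\theta\,\partial_\chi(\gamma-u)\ \text{ on the axis},\qquad Q=-XN_\chi\,\partial_\theta\ln|e^{-\gamma}N_\chi|\ \text{ on the horizons}. \tag{4.9}$$

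In particular, $Q$ vanishes at the corners.

After reflection in the edges, Eq. (4.8) is an inhomogeneous Cauchy–Riemann equation for $Q+iP$ on a torus. Equatorial symmetry makes $P$ and $Q$ change sign under $\theta\to\theta+\pi$, so both have zero mean. They are therefore determined uniquely by the source. The corner values $(Q(0,0),Q(\chi_c,0))$ are given by a $2\times2$ matrix acting on $(c_1,c_2)$, and this matrix depends continuously on $\chi_c$ and on $W$ in $C^1$.

For the static bubble $W=W_0(\chi)\sin\theta$, so $P=P_1(\chi)\sin\theta$ and $Q=Q_1(\chi)\cos\theta$. Eq. (4.8) becomes

$$\left\{e^{\mp\chi}(P_1\pm Q_1)\right\}'=\Sigma\,e^{\mp\chi}(W_0'\pm W_0).$$

If $Q_1$ vanishes at both ends, as $P_1$ does, the integrals of both right-hand sides vanish. The two weights $e^{\mp\chi}(W_0'\pm W_0)$ are nonzero at the horizons. Their ratio is 1 at $\chi=0$ and $e^{-2\chi_c}$ at $\chi=\chi_c$. For sufficiently narrow bumps, this forces $c_1=c_2=0$.

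The matrix is thus invertible at the static bubble, and hence near it. Since $Q$ vanishes at the corners, we get $\Sigma=0$, and then $P=Q=0$. The linearized $P$ and $Q$ obey Eq. (4.8) with the static $W$, so the same argument applies to them. ∎

Eq. (4.9) now shows that $u=\gamma$ along the whole axis and that each horizon has constant surface gravity. Together with the parity conditions, this makes the axis and both horizons regular.

### 4.4 Existence

**Theorem 1.** *Take a static bubble outside $\mathcal Z$. For all sufficiently small $J$, and $A_c$ near its static value, there is a solution (4.1) of the Einstein equations and all the junction conditions (2.1). It is regular on the axis and on both horizons. It is locally unique in the class of Sec. 4.2 and analytic in $(J,A_c)$, and its horizon areas are even in $J$.*

*Proof.* We show that $D\mathcal F$ has trivial kernel. Take an element of the kernel. The equation for $\delta\omega$ decouples. Multiplying it by $\delta\omega$ and integrating gives $\delta\omega=0$.

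By Lemma 2, what remains is a regular static solution of the linearized Einstein equations and junction conditions. By equatorial symmetry it contains only even $\ell$. Its $\ell\ge2$ part is pure gauge by Lemma 1. For $\ell=0$, the condition $\delta A_c=0$ gives $\delta M_+=0$, and Sec. 3 gives $\delta M_-=\delta R=0$.

On each side, the perturbation is therefore $\mathcal L_\xi g$ plus a rescaling of $t$, where $\xi$ is tangent to the edges. The normal component of $\xi$ at the wall is minus the wall displacement, so it is continuous. The tangential component is continuous because the induced metric is. Since the perturbation preserves the form (4.1),

$$\partial_\chi\xi^\chi-\partial_\theta\xi^\theta=\delta\chi_c/\chi_c,\qquad \partial_\theta\xi^\chi+\partial_\chi\xi^\theta=0.$$

Integrating the first equation over the rectangle gives $\delta\chi_c=0$. Then $\xi^\chi+i\xi^\theta$ is holomorphic on the torus and vanishes at the corners, so $\xi=0$. The normalization of $\psi$ removes the rescaling of $t$.

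Hence $D\mathcal F$ is invertible. The analytic implicit function theorem gives a unique nearby solution for each $(\Omega,A_c)$, and by Lemma 2 it solves all the equations. Uniqueness implies that $\omega$ is odd in $\Omega$ and that the other unknowns are even.

The Komar angular momentum is $J=-\frac18\int X^3N^{-1}\omega_\chi\,d\theta$. It is the same on both horizons by Eqs. (4.5) and (4.6). Multiplying Eq. (4.5) by $\omega$ gives

$$8J\Omega=\int X^3N^{-1}|\nabla\omega|^2\,d\chi\,d\theta.$$

So $\partial J/\partial\Omega>0$ at $\Omega=0$, and we may use $J$ as the parameter. ∎

## 5 The junction conditions at second order

We now expand the solution of Theorem 1 in $J$. Let $C=1$ outside the wall and $C=y/x$ inside, so that the static lapse is $C\alpha$. At first order, Eq. (4.5) gives

$$\omega'(r)=-6CJ/r^4.$$

At second order, the lapse and the spatial metric obey linear static equations with sources quadratic in $\omega'$. Different multipoles decouple, and only the monopole changes the horizon areas at this order.

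For the monopole we use the areal radius and write $g_{rr}=1/F$. The source is $r^2\omega'^2\sin^2\theta/(4C^2)$, whose average over the sphere is $6J^2/r^6$. The Hamiltonian constraint and the $rr$ equation read

$$\frac{(rF)'-1}{r^2}=-\Lambda-\frac{6J^2}{r^6},\qquad \frac{F(1+2rN'/N)-1}{r^2}=-\Lambda-\frac{6J^2}{r^6}.$$

Thus $N^2\propto F$, and

$$F_\pm=f_\pm-\frac{2m_\pm}{r}+\frac{2J^2}{r^4}, \tag{5.1}$$

with constants $m_\pm=O(J^2)$. The horizons lie at the zeros of $F$. Comparing with Eq. (2.4) at the cosmological horizon, we see that $m_+$ is the change in the energy $E$ of the seed. For both the seed and the remnant, it follows that

$$\frac{\delta A_\pm}{4}=\beta_\pm\left(m_\pm-\frac{J^2}{r_\pm^3}\right),\qquad \beta_-=4\pi r_-,\qquad \beta_+=\frac{4\pi r_+}{1-3r_+^2/l^2}, \tag{5.2}$$

where $\beta_\pm=4\pi/f_\pm'(r_\pm)$.

The monopole of the angular junction conditions is $\sqrt{F_-}-\sqrt{F_+}=\mu r$, evaluated at the common areal radius of the wall. The shift of this radius drops out by the second of Eqs. (3.2), and we are left with

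$$\frac1x\left(m_--\frac{J^2}{R^3}\right)=\frac1y\left(m_+-\frac{J^2}{R^3}\right). \tag{5.3}$$

The other junction conditions hold by Theorem 1 and are not needed for the areas.

We must still specify what is held fixed as the seed is spun up. Write $m_+=\epsilon J^2$. From Sec. 2 and Eq. (5.2),

$$\epsilon=-\frac{2}{M_+l^2}\ \ (\text{fixed }M_+),\qquad \epsilon=0\ \ (\text{fixed }E),\qquad \epsilon=\frac1{r_+^3}\ \ (\text{fixed }A_+). \tag{5.4}$$

The first choice is the one made in Ref. [8]. Combining Eqs. (2.3), (5.2) and (5.3) proves the following.

**Theorem 2.** *For the bubbles of Theorem 1, $\mathcal B=\pi(r_+^2-r_-^2)+\mathcal B_2J^2+O(J^4)$, where*

$$\boxed{\;\mathcal B_2=\beta_-\left(\frac1{r_-^3}-\frac1{R^3}\right)-\beta_+\left(\frac1{r_+^3}-\frac1{R^3}\right)+\left(\beta_+-\frac xy\,\beta_-\right)\left(\epsilon-\frac1{R^3}\right).\;} \tag{5.5}$$

*All quantities on the right refer to the static bubble.*

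## 6 Results

### 6.1 Sign of the spin effect

A positive $\mathcal B_2$ means that slow rotation suppresses the decay.

**Theorem 3.** *The coefficient (5.5) has the following properties.*

1. *At fixed $A_+$, $\mathcal B_2>0$ for every static bubble.*
2. *At fixed $M_+$ or fixed $E$, $\mathcal B_2<0$ whenever $R\le3M_+$, that is, throughout the range (3.6).*
3. *At fixed $M_+$ or fixed $E$, and for every tension $0<\mu l<\sqrt3$, $\mathcal B_2$ is positive near $M_+=M_C$ and negative near $M_+=M_N$.*

*Proof.* Set $R=1$. We interpolate between the two sides by letting $\alpha$ run over $[y,x]$ in Eq. (3.3) at fixed $q$. This defines metrics with $M>0$ and $\Lambda=(x-\alpha)(3\alpha+1/x)\ge0$. Let $r=1/z<1$ be the BH horizon of such a metric, and define

$$T:=z^2+z+1,\qquad \varphi:=\frac{z-1}{\alpha},\qquad \Psi:=T\varphi=\frac{z^3-1}{\alpha},\qquad b:=\frac{\alpha}{f'(1/z)}.$$

The horizon equation $f(1/z)=0$ and the definition of $b$ become

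$$(2z+1)\varphi^2=2qT\varphi+3,\qquad \frac1b=2z(\varphi-qz). \tag{6.1}$$

At the horizon, $\partial_\alpha(f/r^2)=\frac23\alpha(q\Psi+3)$. This is positive, because $2q\Psi+3>0$ by Eq. (6.1). Hence $z$ increases with $\alpha$, and $z_->z_+$.

We use $z$ as the parameter, with a dot for $d/dz$. Put

$$D:=(2z+1)\varphi-qT=\tfrac12\{(2z+1)\varphi+3/\varphi\}>0.$$

Differentiating Eq. (6.1) gives $\dot\varphi=\varphi\{q(2z+1)-\varphi\}/D$, and therefore

$$\dot\Psi=\frac{3z(z+1)\varphi^2}{D}>0,\qquad \frac{d}{dz}\frac1b=\frac2D\left\{(z+1)\varphi^2-q\varphi(3z^2+2z+1)+2q^2zT\right\}. \tag{6.2}$$

In these variables, Eq. (5.5) is

$$\frac{y\,\mathcal B_2}{4\pi}=H(z_-)-H(z_+),\qquad H:=b\,(y\Psi+1-\epsilon). \tag{6.3}$$

*Part 1.* Here $1-\epsilon=-y\Psi_+$. So $\mathcal B_2=4\pi b_-(\Psi_--\Psi_+)$, which is positive by Eq. (6.2).

*Part 2.* Since $\epsilon\le0$ and $y\le\alpha$, we have $y/(y\Psi+1-\epsilon)\le\alpha/z^3$. Using Eqs. (6.1) and (6.2),

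$$\frac{\dot H}{H}\le\frac{\alpha\dot\Psi}{z^3}-b\,\frac{d}{dz}\frac1b=-\frac{2b}{zD}\left\{(z+1)(3-2z)\varphi^2-2q\varphi z(z+2)+2q^2z^2T\right\}.$$

If $q\le0$, then $3M\ge1$. For $\alpha<x$ we also have $\Lambda>0$, so $1/z>2M$ and $z<3/2$. The expression in braces is then positive. Thus $H$ decreases, and $\mathcal B_2<0$.

*Part 3.* As $M_+\to M_C$, we have $r_-\to0$. The term $\beta_-/r_-^3=4\pi/r_-^2$ in Eq. (5.5) diverges, and the other terms stay bounded. Hence $\mathcal B_2>0$ near $M_C$.

Near $M_N$, Part 2 covers the case $\mu l<1$. For $\mu l\ge1$, the limit $M_+\to M_N$ has $y\to0$, $z_+\to1$ and $1/3\le x^2<1$. Eq. (6.1) gives $b_+\to1/(2\sqrt{1+q^2})$, while $b_-=x(1-x^2)$. Therefore

$$\frac{b_-^2}{b_+^2}\to(1-x^2)^4+8x^4(1-x^2)^2\le\frac{16}{81}+\frac12<1.$$

The right-hand side of Eq. (6.3) tends to $(1-\epsilon)(b_--b_+)<0$. ∎

For every tension, promotion occurs on an interval of masses where Theorem 1 applies. If $\mu l<1$, one such interval is $-\sqrt{3/2}\le q\le0$. If $\mu l\ge1$, the whole curve (3.5) has $q>0$ and avoids $\mathcal Z$.

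### 6.2 Weak backreaction

Let $\mu R\to0$ at fixed $x$. With $R=1$, to first order in $\mu$,

$$\frac1{l^2}=\left(x+\frac1{3x}\right)\mu,\qquad r_+-r_-=\left\{\frac{2q}3+\left(x+\frac1{3x}\right)r_-^3\right\}\mu.$$

At fixed $M_+$ or $E$, Eq. (5.5) then reduces to

$$\mathcal B_2=16\pi(M_+-M_-)\left(\frac1{r_-^3}-\frac1{R^3}\right)+O(\mu^2). \tag{6.4}$$

In this limit the sign changes exactly once, when the wall crosses the photon sphere.

This limit can be checked without Secs. 4 and 5. A test wall $r=R(\theta)$ in a fixed Kerr background has the Killing energy

$$U=2\pi\int_0^\pi d\theta\,\sin\theta\left\{\sigma\sqrt{(R^2+a^2\cos^2\theta)(R^2-2MR+a^2+R_\theta^2)}-\frac{\Lambda_+}{8\pi}\int_{r_H}^R(r^2+a^2\cos^2\theta)\,dr\right\}.$$

The exponent is $\mathcal B=U/T_H$, where $T_H$ is the Hawking temperature. Since $U$ is stationary with respect to $R(\theta)$, its $a^2$ term can be evaluated on the static sphere. Put $s=2M/R$. We use $\Lambda_+/8\pi=\sigma(3x^2+1)/(2xR)$, together with $r_H\simeq2M-a^2/2M$ and $T_H^{-1}\simeq8\pi M(1+a^2/4M^2)$. The result is

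$$\delta\mathcal B=\frac{8\pi^2\sigma Ra^2}{3xs}(2-3s)(1-s^3),$$

which agrees with Eq. (6.4) for $J=Ma$.

### 6.3 Decay rate for the parameters of Ref. [8]

Ref. [8] takes $\sigma l=0.1/\pi$, so that $\mu l=0.4$. At fixed $M_+$, the leading change of the exponent is $M_+^2\mathcal B_2\,a_+^2$. Substitution in Eqs. (3.3)–(3.5) and (5.5) gives the following rounded values.

| $M_+/l$ | 0.05 | 0.1 | 0.125 | $M_P/l\simeq0.1327$ |
|---|---|---|---|---|
| $x$ | 0.938 | 0.752 | 0.623 | 0.577 |
| $M_+^2\mathcal B_2$ | $+7.7$ | $+0.68$ | $+0.04$ | $-0.10$ |

All four bubbles have $q\ge0$, so Theorem 1 applies to them. The second and third masses are the cases left undecided in Ref. [8], and slow rotation suppresses the decay in both. The sign reverses between $M_+/l=0.125$ and $0.1327$. By Theorem 3, $\mathcal B_2$ is negative from $M_P$ up to the Nariai mass, $M_N/l\simeq0.192$.

## 7 Summary and discussion

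We have constructed stationary bubbles around a slowly rotating BH which satisfy the Einstein equations and all the junction conditions. No Kerr form was assumed on either side, and no expansion in the tension was made. The leading spin dependence of their exponent is given by Eq. (5.5).

The effect of the spin depends on what is held fixed. At fixed horizon area, it is always a suppression. At fixed mass, spinning up the seed also shrinks its horizon. For $q\le0$ this favors the decay, since the static exponent satisfies $d\mathcal B/dM_+=\beta_+-x\beta_-/y>0$ by Eq. (6.2). Theorem 3 shows that this second effect wins whenever the remnant is at least as heavy as the seed.

This also removes the apparent conflict between three and four dimensions. In the BTZ transitions of Ref. [7], the BH always gains mass and the spin promotes the decay. Four-dimensional stationary bubbles in which the BH gains mass behave in the same way. The three examples of Ref. [8] all have $M_-<M_+$.

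Our results have three limitations.

- They concern small $J$. The allowed range is not claimed to be uniform near $M_C$, $M_N$ or $\mathcal Z$.
- Outside the limit of Sec. 6.2, we have not proved that $\mathcal B_2$ has only one zero along a curve of fixed tension.
- As in Ref. [8], we evaluate the stationary thin-wall saddle through Eq. (2.3). We do not show that it dominates all other channels, and we do not address the dependence on the quantum state [15].

Concerning the last point, off-center bubbles are known to dominate for large BHs in a Higgs-like model [16]. For a test wall, the second variation of $U$ at $a=0$ is proportional to $\ell(\ell+1)-1-q^2$, as in Eq. (A.4) below. The dipole mode therefore becomes negative only for $q<-1$. The sign reversal at $q=0$ occurs while the bubble still has a single static negative mode.

## A Absence of static zero modes

We prove Lemma 1. Let $Y$ be a spherical harmonic with $\ell\ge2$, and put $L=\ell(\ell+1)\ge6$. In this appendix $q$ denotes the function $q(r)$, and $q_R$ is its value at the wall.

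**Bulk equations.** In the Regge–Wheeler gauge [17], a static even-parity perturbation on either side has the form

$$ds^2=-f(1+2hY)dt^2+(1-2hY)\frac{dr^2}{f}+r^2(1+2kY)d\Omega^2.$$

The gauge transformation to this form preserves the parity in $\chi$, so $h$ and $k$ are bounded at the horizons. The $r\theta$ and $rr$ equations are

$$(fh)'=-fk',\qquad (L-2f)h=r^2f'k'-(L-2)k. \tag{A.1}$$

Eliminating $h$ with the help of $r^2f''=2f-2$, we find

$$p'=\frac{L(L-2)}{(L-2f)^2}\,k,\qquad p:=\frac{r^2fk'}{L-2f}. \tag{A.2}$$

On each side the bounded solution is unique up to a factor, and it has $p=0$ at the horizon. Normalize it by $k=1$ there. Since $0\le f<1$, Eq. (A.2) shows that $k$ increases from the horizon toward the wall. Integrating the first of Eqs. (A.1) from the horizon then gives $h<0$. On both sides, therefore,

$$k>0,\qquad k-h>0. \tag{A.3}$$

**Junction conditions.** Let $\zeta_\pm Y$ be the proper normal displacement of the wall. The trace-free angular part of the 2nd junction conditions gives $\zeta_+=\zeta_-=:\zeta$. The 1st conditions say that $h+\alpha'\zeta$ and $k+\alpha\zeta/R$ are continuous. By Eq. (3.2), this means $[h]=[k]=\mu\zeta$.

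Eq. (2.2) requires $\delta K_\pm=0$. At the wall, Eq. (3.3) gives $R^2(K_{ab}K^{ab}+\Lambda)=1+q_R^2$. Using also Eq. (A.1), we obtain

$$\mathcal G+(L-1-q_R^2)\frac{\zeta}{R}=0,\qquad \mathcal G:=r\alpha k'+(\alpha+q)h. \tag{A.4}$$

A zero mode must thus satisfy

$$[k-h]=0,\qquad[\mathcal G]=0. \tag{A.5}$$

We show that, if $L\ge4q_R^2$, the normalized solutions have $\mathcal G_->0>\mathcal G_+$ at the wall. The ratio $V:=p/k$ obeys

$$V'=\frac{L(L-2)}{(L-2f)^2}-\frac{L-2f}{r^2f}V^2,\qquad \frac{\mathcal G}{k}=\frac{L-2q^2}{r\alpha}V-\frac{(L-2)(\alpha+q)}{L-2f}. \tag{A.6}$$

**Inside.** Put $V_0=2rf/(L-2f)$. Since $rf'=1-f$, the right-hand side of the equation for $V'$, evaluated at $V_0$, exceeds $V_0'$ by

$$\frac{(L-6)(L+2-4f)+12(1-f)^2}{(L-2f)^2}\ge0.$$

Both $V$ and $V_0$ are $O(f)$ at the horizon, so Gronwall's inequality gives $V\ge V_0$. At the wall,

$$(L-2f)\,\mathcal G_-/k\ge2x(L-2q_R^2)-(L-2)(x+q_R).$$

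If $q_R\ge-1$, this is positive because $q_R<x<1$. If $q_R<-1$, it is positive because $x+q_R<0$ and $L>2q_R^2$.

**Outside.** Here $V<0$. If $q_R\ge0$, Eq. (A.6) gives $\mathcal G_+<0$ at once. Suppose that $q_R<0$, so that $R<3M_+$. On the interval $[R,3M_+]$ we have $q^2\le q_R^2$ by Eq. (3.1). Put

$$c=\frac{L-2}{L-2q_R^2},\qquad V_0=\frac{c\,(r-3M_+)}{L}=\frac{c\,r\alpha q}{L}.$$

At any point of this interval where $V=V_0$,

$$L(V'-V_0')>L-2-c^2q_R^2-c=\frac{(L-2)(L-4q_R^2)(L-1-q_R^2)}{(L-2q_R^2)^2}\ge0.$$

Since $V<V_0$ at $r=3M_+$, there can be no largest such point. Hence $V(R)<V_0(R)$, and Eq. (A.6) gives

$$\frac{\mathcal G_+}{k}<-\frac{(L-2)\,y\,(L+2yq_R)}{L(L-2y^2)}<0.$$

In the last step we used $yq_R=1-3M_+/R>-1/2$.

**Conclusion.** By Eq. (A.3), the first condition in Eq. (A.5) requires the amplitudes on the two sides to have the same sign. The second requires them to have opposite signs. Both amplitudes therefore vanish, and so does $\zeta=[k]/\mu$. This excludes every $\ell\ge2$ when $q_R^2\le3/2$.

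For a general static bubble, a zero mode requires the determinant of the $2\times2$ system (A.5) to vanish. For each $\ell$, this determinant is real analytic on the triangle, and we have shown that it is not identically zero. Let $\mathcal Z$ be the union of the zero sets. Only multipoles with $L<4q_R^2$ contribute, so the union is locally finite. It is therefore closed and has measure zero. Since $q_R<1$ everywhere, $\mathcal Z$ lies in the region $q_R<-\sqrt{3/2}$. ∎
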